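\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\bf Euclidean limit shapes for lattice first-passage percolation with a finite range of dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider first-passage percolation on $\Z^d$, $d\ge2$, with identically distributed weights. For independent exponential weights, the limit shape is not a Euclidean ball in high dimension, and it is expected never to be one. We prove that this obstruction disappears when independence is replaced by a finite range of dependence. In every dimension, and for a class of laws containing the exponential and the uniform ones, we construct a stationary, finitely dependent field with the prescribed marginal law whose limit shape is exactly a Euclidean ball. The field can be taken to agree with an independent one outside a set of edges of arbitrarily small density. Every centred ellipsoid is obtained in the same way, up to a dilation, and the convergence comes with an error estimate. The main difficulty is to erase the directions of the lattice exactly, without creating any long-range order. The case of independent weights remains open.
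\end{abstract}

\section{General Introduction}

This paper deals with the following question: can a lattice medium whose randomness has only a finite range propagate fronts at exactly the same speed in all directions? We study it for first-passage percolation, introduced by Hammersley and Welsh \cite{HW}; see \cite{ADH} for a survey.

For independent and identically distributed weights, the set reached at time $t$, rescaled by $t$, converges to a deterministic convex set \cite{CD}. Kesten \cite{Kes86} proved that for exponential weights this set is not a Euclidean ball in high dimension. Couronn\'e, Enriquez and Gerin \cite{CEG} showed this for $d\ge35$, and it is conjectured for all $d\ge2$. The planar exponential shape has recently been shown to be strictly convex and of class $C^1$ \cite{OAI}, but it has not been identified. Whether some other law produces a disk is an open problem, called the randomized squishy grid problem in \cite[Question 2]{Cai}. Simulations come within one percent of a disk \cite{AD,Cai}, and Yao \cite{Yao} proved that the shapes of near-critical Bernoulli models on the triangular lattice tend to a disk.

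Exactly round shapes have been obtained in two ways. The first is to leave the lattice and to work on a rotation invariant random graph, as Vahidi-Asl and Wierman \cite{VW} and Howard and Newman \cite{HN97,HN01} did. The second is to keep the lattice and to allow structures of unbounded size. H\"aggstr\"om and Meester \cite{HM} realized every symmetric convex body with stationary ergodic weights, using fast channels of all lengths. Cai, Chen, Du, Filtser, Pettie and Skora \cite{Cai} built deterministic, asymptotically Euclidean weights on $\Z^2$ from the pinwheel tiling and from a hierarchy of highways. To our knowledge, no example was known on $\Z^d$ with a finite range of dependence, which is the usual substitute for independence in stochastic homogenization \cite{ACS}.

We construct such examples. We draw a rotation invariant random graph on a fine grid, and we make it so fast that optimal paths never leave it. Drawing a graph on the grid and slowing down the other edges is the device applied to the pinwheel tiling in \cite{Cai}. Here three further difficulties appear. First, a graph built on a Poisson process has arbitrarily large holes; optimal paths would cross some of them and feel the lattice there. We therefore need a graph which is isotropic, finitely dependent and uniformly regular at the same time, and we obtain it from the colouring of Holroyd and Liggett \cite{HL}. Second, the embedding must preserve distances exactly, since an arbitrarily small directional bias at the nodes could change the shape. Third, the weights must have the prescribed law, so that small weights also have to occur outside the graph, without creating a shortcut.

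\section{Assumptions and main results}

Let $d\ge2$. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$, $|\cdot|_\infty$ for the $\ell^1$ and $\ell^\infty$ norms. Given nonnegative weights $\tau=(\tau_b)$ on the nearest-neighbour edges $b$ of $\Z^d$, the passage time is
$$T(x,y)=\inf\Big\{\sum_{b\in\gamma}\tau_b\ ;\ \gamma\text{ is a path from }x\text{ to }y\Big\}.$$
We fix a probability measure $F$ on $[0,\infty)$ and we assume the following.
\begin{enumerate}[font={\bfseries},label={(H\arabic*)}]
\item \underline{No atom at the origin}: $F(\{0\})=0$.
\item \underline{Presence of small weights}: there are $\kappa,a_0>0$ such that $F(I)\ge\kappa\,\mathrm{Leb}(I)$ for every Borel set $I\subset[0,a_0]$.
\item \underline{Integrability}: $\int t^d\,F(dt)<\infty$.
\end{enumerate}
We denote by {\bf (H)} these three assumptions. They hold for the exponential law and for the uniform law on $[0,1]$.

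\begin{definition}[Admissible fields]
A random field $\tau$ is admissible if its law is invariant under the translations of $\Z^d$, if every $\tau_b$ has law $F$, and if there is $R<\infty$ such that the restrictions of $\tau$ to any two sets of edges at distance larger than $R$ are independent.
\end{definition}

\begin{rem}
Some assumption on $F$ is necessary. If $F$ is supported in $[1,K]$, then $T(0,ne_1)\le Kn$ and $T(0,n(1,\dots,1))\ge dn$. Hence no field with marginal $F$ has a round shape when $K<\sqrt d$.
\end{rem}

\subsection{Main result}

We fix an invertible $d\times d$ matrix $A$ and we set $\|x\|=|A^{-1}x|$. The Euclidean ball corresponds to $A=\mathrm{Id}$.

\begin{thm}[Euclidean and ellipsoidal limit shapes]\label{main}
Assume {\bf (H)} and let $\delta>0$. There exist an admissible field $\tau$ and a constant $\mu>0$ such that, almost surely,
$$\lim_{|x|\to\infty}\frac{T(0,x)}{\|x\|}=\mu .$$
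In other words, the limit shape is the ellipsoid $\{x\in\R^d;\ \|x\|\le1/\mu\}$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\tau$ can be coupled with independent weights $(\sigma_b)$ of law $F$ in such a way that $\P(\tau_b\neq\sigma_b)\le\delta$ for every $b$;
\item if $A=\mathrm{Id}$, the law of $\tau$ is invariant under all the symmetries of $\Z^d$.
\end{enumerate}
\end{thm}

The isotropy is not limited to the leading order, as the second point of the next theorem shows.

\begin{thm}[Error estimates]\label{error}
For the field of Theorem \ref{main}, there is $C<\infty$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $|x|\ge2$, we have $\big|\E T(0,x)-\mu\|x\|\big|\le C\sqrt{|x|\log|x|}$ and $\operatorname{Var}T(0,x)\le C|x|$.
\item If $\|x\|=\|y\|$, the laws of $T(0,x)$ and $T(0,y)$ are at Wasserstein distance of order $d$ at most $C$.
\item If $F$ has a finite moment of order $2d$, then almost surely, for all large $n$,
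$$\max_{x,y\in[-n,n]^d\cap\Z^d}\big|T(x,y)-\mu\|x-y\|\big|\le C\sqrt{n\log n}.$$
In this case, almost surely, for all but finitely many $x$, every optimal path from $0$ to $x$ stays within distance $C|x|^{3/4}(\log|x|)^{1/4}$ of the segment $[0,x]$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{main} answers the question of \cite{Cai} when independence is relaxed to finite dependence. It does not answer it for independent weights. The range of dependence is large and depends on $d$, $F$, $A$ and $\delta$. Point (a) does not mean that the shape is close to that of the independent model, because the modified edges carry the optimal paths.
\end{rem}

\subsection{Organization of the paper}

Section \ref{s:net} provides an isotropic and finitely dependent net of $\R^d$. In Section \ref{s:graph} we build on this net a graph of degree at most three with a uniformly regular geometry. The large-scale behaviour of its metric is determined in Section \ref{s:hom}. In Section \ref{s:emb} we embed the graph in $\Z^d$ and we define the weights. The two theorems are proved in Section \ref{s:conv}.

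\section{A finitely dependent net}\label{s:net}

\subsection{Local rules}

A \emph{configuration} is a locally finite collection of objects of $\R^d$ (points, curves, lattice paths) of uniformly bounded diameter, possibly carrying marks. Its restriction to a set $U$ consists of the objects which meet $U$. A random configuration is \emph{$R$-dependent} if its restrictions to two Borel sets at distance larger than $R$ are independent. It is \emph{finitely dependent} if this holds for some $R$, and \emph{isotropic} if its law is invariant under all the isometries of $\R^d$.

We say that $X'$ is obtained from $X$ by a \emph{local rule of radius $r$} if, conditionally on $X$,
\begin{itemize}
\item $X'$ is $r$-dependent;
\item for every $U$, the law of the restriction of $X'$ to $U$ depends only on the restriction of $X$ to the $r$-neighbourhood $U^r$ of $U$.
\end{itemize}
The basic example consists in making, for each object of $X$, an independent random choice whose law is determined by the nearby objects.

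\begin{lem}[Stability of finite dependence]\label{local}
If $X$ is $R$-dependent and $X'$ is obtained from $X$ by a local rule of radius $r$, then $(X,X')$ is $(R+2r)$-dependent.
\end{lem}

\begin{proof}
Let $\dist(U,V)>R+2r$, and let $f$ and $g$ be bounded functions of the restrictions of $(X,X')$ to $U$ and to $V$. Then $\E[fg|X]=\E[f|X]\,\E[g|X]$. The two factors are functions of the restrictions of $X$ to $U^r$ and to $V^r$, so they are independent.
\end{proof}

A rule which commutes with a group of isometries also preserves the invariance of the law under this group.

\subsection{Existence of the net}

A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. The aim of this subsection is the following statement.

\begin{prop}[Isotropic net]\label{net}
There is an isotropic, finitely dependent point process $Y\subset\R^d$ which is almost surely $1$-separated and meets every closed ball of radius $3$.
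\end{prop}

The existence of such a process on the line is a question of K.~Alexander recorded in \cite{Hol}. We give a complete proof, which rests on the following result.

\begin{thm}[Holroyd and Liggett \cite{HL}]\label{HL}
There is a stationary sequence $(\zeta_i)_{i\in\Z}$ with values in $\{1,2,3,4\}$ such that $\zeta_i\ne\zeta_{i+1}$ almost surely, and such that $(\zeta_i)_{i<0}$ is independent of $(\zeta_i)_{i>0}$.
\end{thm}

In the next lemma we colour a graph of bounded degree by splitting it into paths; see \cite{Tim} and \cite{Akb} for colourings of this kind. Doubling the separation repeatedly is an idea from distributed computing \cite{KMW}.

\begin{lem}[Doubling the separation]\label{thin}
There is $c_1=c_1(d)$ with the following property. If $X$ is an isotropic, $R$-dependent and $r$-separated point process, then there is an isotropic, $(R+c_1r)$-dependent and $2r$-separated process $X'\subset X$ such that every point of $X$ is within distance $2r$ of $X'$.
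\end{lem}

\begin{proof}
By scaling we take $r=1$. Join two points of $X$ when their distance is less than $2$. The degrees are at most $\Delta=5^d$. Give independent uniform labels in $[0,1]$ to the points, and orient each edge towards its endpoint with the larger label. Let each point number its incident edges by an independent uniform injection into $\{1,\dots,\Delta\}$. An edge has \emph{type} $(i,j)$ if it is numbered $i$ by its tail and $j$ by its head.

For a given type, each point has at most one outgoing and one incoming edge, and labels increase along the edges. The edges of this type therefore partition $X$ into directed paths, which may be infinite or reduced to a point. Colour each path with consecutive terms of a copy of $\zeta$, using independent copies for different paths and different types.

This colouring is a local rule. Indeed, for each type, the points of a set $U$ split into maximal runs of consecutive vertices of the paths. By Theorem \ref{HL}, the colours of different runs are independent, and the law of the colours of a run depends only on its shape as an interval of $\Z$. The runs are determined by the typed edges between points of $U$. If $\dist(U,V)>2$, no run of $U\cup V$ meets both $U$ and $V$.

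Each point now has a vector of colours in $\{1,2,3,4\}^{\Delta^2}$, and adjacent points have different vectors. Go through the possible vectors in lexicographic order, and keep a point if none of its neighbours has been kept before. This is a deterministic rule of radius at most $2\cdot4^{\Delta^2}$. The kept points are pairwise non-adjacent, and every other point is adjacent to one of them. All the steps commute with isometries, and Lemma \ref{local} gives the range of dependence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{net}]
Let $n\ge1$ and $r_n=2^{-n}$. From a Poisson process of intensity $r_n^{-d}$, delete every point which has another point at distance less than $r_n$. The remaining process $X_n$ is isotropic, $r_n$-separated and $2r_n$-dependent.

The unit ball contains a diverging number of balls of radius $r_n$ at mutual distances larger than $2r_n$. These balls meet $X_n$ independently, with a positive probability which does not depend on $n$. Hence $X_n$ meets any given unit ball with probability tending to $1$.

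Apply Lemma \ref{thin} successively with $r=r_n,2r_n,\dots,1/2$. The sum of these values is less than $1$. We thus obtain an isotropic, $1$-separated and $(1+c_1)$-dependent process $Y_n$, and every point of $X_n$ is within distance $2$ of $Y_n$.

The space of $1$-separated sets is compact for the vague topology, so $Y_n$ converges in law along a subsequence to a $1$-separated process $Y$. Isotropy and finite dependence pass to the limit, since both can be tested on the continuous functionals $\exp(-\sum_{y\in Y}f(y))$ with $0\le f\in C_c(\R^d)$. Meeting a given closed ball of radius $3$ is a closed event whose probability tends to $1$. Thus $Y$ almost surely meets all such balls with rational centre, and then all of them by local finiteness.
\end{proof}

\section{An isotropic graph of degree three}\label{s:graph}

We now turn the net into a graph drawn in $\R^d$. Its vertices will be called \emph{nodes} and its edges \emph{arcs}. The bound on the degree is what will allow an exact embedding in the lattice. In this section and the next one, $c$ and $C$ are positive constants which depend only on $d$ and may change from line to line.

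\begin{thm}[Existence of the graph]\label{graph}
There is an isotropic, finitely dependent graph $G$ drawn in $\R^d$ which almost surely satisfies:
\begin{enumerate}[font={\bfseries},label={(G\arabic*)}]
\item Every node has degree $1$, $2$ or $3$. The set of nodes is $c$-separated and meets every closed ball of radius $4$. Every arc has length at most $6$, and is a segment or a part of a half circle.
\item Any two nodes $v,v'$ are joined by a path of at most $C(1+|v-v'|)$ arcs.
\item If $p$ and $q$ lie on two distinct arcs and $|p-q|\le c$, then these arcs have a common node $v$ such that $|p-v|+|q-v|\le C|p-q|$.
\end{enumerate}
\end{thm}

\subsection{A graph on the net}

We use a strict version of the graph of Gabriel and Sokal \cite{GS}. For distinct $x,y\in Y$, set $f_{xy}(z)=(z-x)\cdot(z-y)$. We join $x$ and $y$ by a segment if
$$f_{xy}(z)\ge\tfrac14\quad\text{for all }z\in Y\setminus\{x,y\},$$
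and we call $G_0$ the resulting graph.

\begin{lem}[Geometry of $G_0$]\label{gabriel}
The edges of $G_0$ have length in $[1,6]$, and $G_0$ is obtained from $Y$ by a local rule. Any $x,y\in Y$ are joined by a path of at most $C(1+|x-y|)$ edges. Two edges without a common endpoint are at distance at least $1/28$. A point of $Y$ is at distance at least $1/32$ from the edges which are not incident to it. Two edges with a common endpoint make an angle at least $\alpha=1/144$.
\end{lem}

\begin{proof}
With $m=(x+y)/2$, we have $f_{xy}(z)=|z-m|^2-|x-y|^2/4$. Some $z\in Y$ satisfies $|z-m|\le3$, which excludes the edges longer than $6$. For shorter pairs, only the points $z$ with $|z-m|<4$ have to be tested, so the rule is local.

If $x$ and $y$ are not joined, there is a third point $z\in Y$ such that
$$|z-x|^2+|z-y|^2=|x-y|^2+2f_{xy}(z)<|x-y|^2+\tfrac12 .$$
Both terms on the left are at least $1$, so both are less than $|x-y|^2-\frac12$. By induction on $k$, two points with $|x-y|^2\le k/2$ are joined by at most $2^k$ edges. Any $x,y\in Y$ are the ends of a sequence of at most $C(1+|x-y|)$ points of $Y$ with steps of length at most $7$. This gives the bound on paths.

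Let $xy$ and $zw$ be two distinct edges. The function $g=f_{xy}-f_{zw}$ is affine, with gradient $z+w-x-y$. If the four endpoints are distinct, then $g\ge\frac14$ on $[z,w]$ and $g\le-\frac14$ on $[x,y]$. If moreover the segments are at distance at most $1$, then $|\nabla g|\le14$, so their distance is at least $1/28$.

If $z=x$, then $g(x)=0$, $g(w)\ge\frac14$, $g(y)\le-\frac14$ and $|\nabla g|\le12$. The unit vectors $u$ and $u'$ pointing from $x$ to $y$ and to $w$ satisfy $\nabla g\cdot(u'-u)\ge1/12$, so $|u-u'|\ge1/144$.

Finally, $f_{xy}\le0$ on $[x,y]$, and $|\nabla f_{xy}|\le8$ within distance $1$ of this segment. Hence a point where $f_{xy}\ge\frac14$ is at distance at least $1/32$ from it.
\end{proof}

\subsection{Proof of Theorem \ref{graph}}

\begin{proof}
The degrees of $G_0$ are at most $\Delta=13^d$. Set $\rho=1/100$ and $\rho_i=\rho(1-\frac{i}{2\Delta})$ for $1\le i\le\Delta$. We perform the following operation independently at each $x\in Y$.

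List the edges at $x$ in a uniformly random order, and let $u_1,\dots,u_k$ be their unit directions. Erase the part of the $i$-th edge which lies in the open ball $B(x,\rho_i)$. For $i<k$, let $j(i)$ be the index $j>i$ which minimizes the angle $\angle(u_i,u_j)$, the smallest one in case of a tie. Draw a shortest curve on the sphere $\partial B(x,\rho_i)$ from $x+\rho_iu_i$ to $x+\rho_iu_{j(i)}$, chosen uniformly if these points are antipodal. Its second endpoint lies on the remaining part of the edge $j(i)$, because $\rho_{j(i)}<\rho_i$.

The nodes of $G$ are the points $x+\rho_iu_i$ for $i\le k$, which have degree at most $2$, and the points $x+\rho_iu_{j(i)}$ for $i<k$, which have degree $3$. They cut the drawing into arcs. The rule is local and commutes with isometries, so $G$ is isotropic and finitely dependent.

The radii $\rho_i$ are at least $\rho/2$ and differ by at least $\rho/(2\Delta)$, and the angles are at least $\alpha$. This gives {\bf (G1)}. Iterating $i\mapsto j(i)$ leads to $k$, so the edges at $x$ remain connected through a bounded number of arcs. Hence {\bf (G2)} follows from Lemma \ref{gabriel}.

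It remains to check {\bf (G3)}. Two straight arcs coming from different edges of $G_0$ are at distance at least $c$, by Lemma \ref{gabriel} and because the balls $B(x,\rho/2)$ have been emptied. Two straight arcs coming from the same edge are either at distance at least $c$, or consecutive, in which case $|p-v|+|q-v|=|p-q|$. Two circular arcs lie on spheres at distance at least $c$.

Consider finally the $i$-th circular arc at $x$ and a straight arc. If the latter comes from an edge not incident to $x$, or from the $l$-th edge at $x$ with $l<i$, their distance is at least $c$. Suppose next that $l>i$ and $l\ne j:=j(i)$. For every direction $u$ of the circular arc,
$$\angle(u,u_l)\ge\angle(u_i,u_l)-\angle(u_i,u)\ge\angle(u,u_j)\quad\text{and}\quad\angle(u,u_l)\ge\alpha-\angle(u,u_j).$$
Thus $\angle(u,u_l)\ge\alpha/2$, and the distance is again at least $c$. In the remaining case $l\in\{i,j\}$, the circular arc meets the ray $x+\R_+u_l$ orthogonally at a node $v$, and each point $p$ of the circular arc is at distance at least $|p-v|/2$ from this ray. For $q$ on the ray we get $|p-v|\le2|p-q|$ and $|q-v|\le3|p-q|$. If $|p-q|$ is small enough, the separation of the nodes forces $v$ to be an endpoint of the straight arc containing $q$.
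\end{proof}

\section{Homogenization result for the metric of the graph}\label{s:hom}

Give the arcs $e$ of $G$ independent weights $w_e$, uniform on $[1,2]$, and let $d_G$ be the weighted distance between nodes. The weighted graph is isotropic and finitely dependent. For $x,y\in\R^d$ we define
$$D(x,y)=\min\{d_G(v,v')\ ;\ v,v'\text{ nodes},\ |v-x|\le4,\ |v'-y|\le4\}.$$
By {\bf (G1)} and {\bf (G2)},
\begin{equation}\label{basic}
\frac{|x-y|-8}{6}\le D(x,y)\le C(1+|x-y|),\qquad D(x,z)\le D(x,y)+D(y,z)+C .
\end{equation}
By isotropy, the law of $D(x,y)$ depends only on $|x-y|$. We write $\E D(x,y)=m(|x-y|)$.

\begin{thm}[Homogenization of $D$]\label{hom}
For all $x,y\in\R^d$ and $s\ge0$,
\begin{equation}\label{conc}
\P\big(|D(x,y)-m(|x-y|)|\ge s\big)\le C\exp\Big(-\frac{s^2}{C(1+|x-y|)}\Big).
\end{equation}
Moreover, there is $\mu_0\ge1/6$ such that
\begin{equation}\label{mean}
|m(r)-\mu_0r|\le C\sqrt{(1+r)\log(2+r)}\qquad\text{for all }r\ge0 .
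\end{equation}
\end{thm}

The graph is not given as a local function of independent variables, so we cannot resample it piece by piece. For \eqref{conc} we follow instead the adaptation of Kesten's martingale method \cite{Kes93} by Armstrong, Cardaliaguet and Souganidis \cite{ACS}, in which the medium is revealed along the reachable sets. We use Azuma's inequality: a martingale with $|X_{t+1}-X_t|\le B$ satisfies $\P(|X_n-X_0|\ge s)\le2e^{-s^2/(2nB^2)}$. The doubling argument for \eqref{mean} is in the spirit of \cite{Ale,HN01}.

\subsection{Estimate on the fluctuations}

\begin{proof}[Proof of \eqref{conc}]
For $U\subset\R^d$, let $\mathcal F(U)$ be the $\sigma$-algebra generated by the nodes in $U$, their incident arcs and the weights of these arcs. Fix $R$ such that $\mathcal F(U)$ and $\mathcal F(V)$ are independent when $\dist(U,V)>R$. Fix $x$, $y$ and a partition of $\R^d$ into unit cubes.

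\medskip\noindent{\bf Step 1: the explored sets.}
For an integer $t\ge0$, let $S_t$ be the set of nodes at $d_G$-distance at most $t$ from a node of $\overline B(x,4)$. Let $K_t$ be the union of the cubes which meet $S_t\cup\overline B(x,4)$. The set $K_0$ is deterministic, each $K_t$ takes finitely many values, and every point of $K_t$ is within distance $C$ of $S_t$. Since the weights are at least $1$, every node of $S_{t+1}$ belongs or is adjacent to $S_t$. Hence the Hausdorff distance between $K_t$ and $K_{t+1}$ is at most $C$.

For possible values $k_0\subset\dots\subset k_t$, we claim that
\begin{equation}\label{stop}
\{K_0=k_0,\dots,K_t=k_t\}\in\mathcal F(k_t).
\end{equation}
Define $S_s'$ and $K_s'$ in the same way, using only the arcs which have an endpoint in $k_t$. If $K_t=k_t$ or if $K_t'=k_t$, an induction along the path shows that every path of weight at most $t$ issued from $\overline B(x,4)$ has all its nodes in $k_t$. In both cases $K_s=K_s'$ for all $s\le t$, which proves \eqref{stop}.

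\medskip\noindent{\bf Step 2: the remaining time.}
Let $k$ be a nonempty finite union of cubes. If $\dist(y,k)\le R+11$, set $\Theta(k)=0$. Otherwise set
$$\Theta(k)=\min\{d_G(v,v')\ ;\ \dist(v,k)\le R+7,\ |v'-y|\le4\}.$$
In the second case, only the first node of an optimal path is within distance $R+7$ of $k$, and this node is at distance more than $R+1$ from $k$. Hence $\Theta(k)$ is independent of $\mathcal F(k)$. By {\bf (G2)},
\begin{equation}\label{theta}
\Big|\Theta(k)-\inf_{p\in k}D(p,y)\Big|\le C .
\end{equation}
Let $\theta(k)=\E\Theta(k)$. It follows from \eqref{basic}, \eqref{theta} and Step 1 that $|\theta(K_{t+1})-\theta(K_t)|\le C$.

Let $t_*$ be the first $t$ such that $\dist(y,K_t)\le R+11$. If $t<t_*$, then $D(x,y)>t$. Thus $t_*\le n$ for a deterministic integer $n\le C(1+|x-y|)$. We claim that
\begin{equation}\label{dpp}
|D(x,y)-t-\Theta(K_t)|\le C\qquad\text{for }t\le t_* .
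\end{equation}
The upper bound on $D(x,y)$ follows from \eqref{theta}, since every point of $K_t$ is close to $S_t$. For the lower bound with $t<t_*$, consider an optimal path for $D(x,y)$. Its last node in $S_t$ is reached after time $t-2$, and the rest of the path has weight at least $\Theta(K_t)$. For $t=t_*$, we have $\Theta(K_t)=0$ and $D(x,y)\ge t_*-1$.

\medskip\noindent{\bf Step 3: the martingale.}
Let $X_t$ be the conditional expectation of $D(x,y)$ given $K_0,\dots,K_{t\wedge t_*}$. By \eqref{stop}, \eqref{dpp} and the independence found in Step 2,
$$|X_t-t\wedge t_*-\theta(K_{t\wedge t_*})|\le C .$$
Therefore $|X_{t+1}-X_t|\le C$ and $|X_n-D(x,y)|\le C$, while $X_0=\E D(x,y)$. Azuma's inequality gives \eqref{conc}.
\end{proof}

\subsection{Convergence of the mean}

\begin{proof}[Proof of \eqref{mean}]
By \eqref{basic}, $m$ is locally bounded and $m(r+r')\le m(r)+m(r')+C$. Fekete's lemma shows that $m(r)/r$ converges to some $\mu_0$, and $\mu_0\ge1/6$. We also have $|m(r)-m(r')|\le C(1+|r-r'|)$.

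Let $r\ge20$ and $y=2re_1$. Choose a deterministic subset $Z$ of the annulus $\{r-6\le|z|\le r\}$, with at most $Cr^d$ points, such that every point of the annulus is within distance $4$ of $Z$. Consider an optimal path for $D(0,y)$. Its last node before it first leaves the open ball $B(0,r)$ lies in the annulus. The same holds for the reversed path and the ball $B(y,r)$. As the two balls are disjoint,
$$D(0,y)\ge\min_{z\in Z}D(0,z)+\min_{z\in Z}D(y,y+z).$$
By \eqref{conc} and a union bound, each minimum has expectation at least $m(r)-C\sqrt{r\log r}$. Together with subadditivity, this gives $|m(2r)-2m(r)|\le C\sqrt{r\log r}$. Consequently,
$$\Big|\frac{m(r)}r-\mu_0\Big|\le\sum_{j\ge0}\frac{|m(2^{j+1}r)-2m(2^jr)|}{2^{j+1}r}\le C\sqrt{\frac{\log r}r}.$$
The case $r<20$ follows from \eqref{basic}.
\end{proof}

\section{Embedding in the lattice and definition of the weights}\label{s:emb}

Let $N$ be a large integer and let $\Phi=NA$. We draw the image of $G$ by $\Phi$ on $\Z^d$. In this section the constants $C$ depend only on $d$ and $A$, and in particular not on $N$.

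\subsection{The network}

\begin{prop}[Exact embedding]\label{embed}
For $N$ large enough, there are a subgraph $\N$ of $\Z^d$, sites $z_v$ indexed by the nodes of $G$, and lattice paths $P_e$ indexed by its arcs, such that:
\begin{enumerate}[label=(\roman*)]
\item For $e=vv'$, the path $P_e$ joins $z_v$ to $z_{v'}$. These paths meet only at common endpoints, their union is $\N$, and $|z_v-\Phi v|\le C$.
\item The number $\ell_e$ of edges of $P_e$ satisfies $N/C\le\ell_e\le CN$.
\item Any two sites $z,z'$ of $\N$ are joined in $\N$ by a path of at most $C|z-z'|_1$ edges.
\item A given site belongs to $\N$ with probability at most $C/N$.
\end{enumerate}
These objects are obtained from $\Phi G$ by local rules which do not use the weights $w_e$ and which commute with the symmetries of $\Z^d$.
\end{prop}

\begin{proof}
For an arc $e$, let $\T_e$ be the set of sites within $\ell^\infty$-distance $1$ of $\Phi e$. The sites within $\ell^\infty$-distance $1$ of a given point form a connected box, and the boxes of two points at $\ell^\infty$-distance at most $1/2$ intersect. By {\bf (G1)}, the part of $e$ between two of its points $p,p'$ has length at most $\frac\pi2|p-p'|$. It follows that
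\begin{equation}\label{tube}
\text{any }z,z'\in\T_e\text{ are joined in }\T_e\text{ by at most }C|z-z'|_1\text{ edges.}
\end{equation}

For a node $v$, let $Q_v=\{z\in\Z^d;\ |z-\Phi v|_\infty\le r_0\}$. By {\bf (G3)}, we can fix $r_0\ge1$, independent of $N$, so that the following holds for $N$ large: if $e\ne e'$ and $z\in\T_e\cap\T_{e'}$, then $e$ and $e'$ have a common node $v$ such that $Q_v$ contains $z$ and all its neighbours. For $N$ large, {\bf (G1)} and {\bf (G3)} also imply that the boxes $Q_v$ are disjoint, and that $\T_e$ meets $Q_v$ only when $v$ is an endpoint of $e$.

For each arc $e=vv'$, choose uniformly a shortest path $P_e^0$ in $\T_e$ from $Q_v$ to $Q_{v'}$. Only its two endpoints belong to the boxes, and each of them has a neighbour outside its box. By the choice of $r_0$, the paths $P_e^0$ are pairwise disjoint.

At most three of these paths end in a given box $Q_v$. Choose uniformly a subtree of $Q_v$ of minimal size containing their endpoints. Since there are at most three endpoints, the tree has a vertex from which the tree paths to the endpoints are disjoint, apart from their starting point. Choose such a vertex uniformly and call it $z_v$. We obtain $P_e$ by extending $P_e^0$ along these tree paths. All the choices are made independently. This proves (i) and the last assertion. Point (ii) follows from \eqref{tube} and from the separation of the nodes.

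We turn to (iii), and we set $s=|z-z'|_1\ge1$. Suppose first that $z$ and $z'$ lie on the same path $P_e$. Each of them is within $C$ steps of $P_e^0$, and every subpath of $P_e^0$ is a shortest path in $\T_e$. So \eqref{tube} gives the result.

Suppose now that $z\in P_e$ and $z'\in P_{e'}$ with $e\ne e'$. There are $p\in e$ and $p'\in e'$ such that $|z-\Phi p|+|z'-\Phi p'|\le C$, and then $|p-p'|\le Cs/N$. If $|p-p'|$ is at most the constant $c$ of {\bf (G3)}, the two arcs have a common node $v$ with $|z-z_v|_1+|z'-z_v|_1\le Cs$, and we apply the first case twice. Otherwise $s\ge N/C$. By {\bf (G2)}, the sites $z$ and $z'$ are then connected through at most $Cs/N$ of the paths, and we use (ii).

Finally, by {\bf (G1)}, a lattice cube of side $N$ meets at most $C$ of the paths. It therefore contains at most $CN$ sites of $\N$. The law of $\N$ is translation invariant, so a given site belongs to $\N$ with probability at most $CN^{1-d}\le C/N$.
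\end{proof}

\subsection{Definition of the weights}

By {\bf (H1)} and {\bf (H2)}, we can fix $a\in(0,a_0]$ such that
$$0<p:=F([0,a])\le\min\Big(\frac1{4d},\frac\delta2\Big).$$
We denote by $F_a$ the restriction of $F$ to $[0,a]$. We will choose a large constant $W$, and then $N$. The edges of $\Z^d$ are divided into three classes.

\medskip\noindent{\bf Edges of the network.}
For $b\in P_e$ we set
$$\tau_b=\frac{Ww_e}{\ell_e},$$
so that $P_e$ has total weight exactly $Ww_e$. Define the measure $\nu_b(I)=\P(b\in\N,\ \tau_b\in I)$, and let $\pi_b$ be its mass. Given the unweighted graph and the paths, the weight of an edge of $P_e$ is uniform on $[W/\ell_e,2W/\ell_e]$. By points (ii) and (iv) of Proposition \ref{embed}, $\nu_b$ is supported in $[0,CW/N]$ and has a density bounded by
$$\frac CN\cdot\frac{CN}W=\frac{C^2}W .$$
We fix $W$ so that this bound is at most $\kappa$.

Let $d_\N$ be the weighted distance inside $\N$. We now fix $N$ so large that $\nu_b$ is supported in $[0,a]$, that $\pi_b<p$, that $b$ has an endpoint in $\N$ with probability at most $1/(4d)$, and that
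\begin{equation}\label{fast}
d_\N(z,z')\le\frac a2\,|z-z'|_1\qquad\text{for all sites }z,z'\text{ of }\N .
\end{equation}
The last condition can be met by point (iii), because the weights on $\N$ are at most $CW/N$. By {\bf (H2)}, we have $\nu_b\le F_a$.

\medskip\noindent{\bf Isolated light edges.}
These edges carry the part of $F_a$ which the network does not use. Give independent uniform labels to the edges of $\Z^d$. An edge is \emph{eligible} if it has no endpoint in $\N$ and if its label is smaller than the labels of the $4d-2$ edges adjacent to it. The probability $q_b$ of this event satisfies
$$q_b\ge\frac{1-1/(4d)}{4d-1}=\frac1{4d}\ge p .$$
Each eligible edge is declared \emph{light} independently with probability $(p-\pi_b)/q_b$. A light edge receives an independent weight of law $(F_a-\nu_b)/(p-\pi_b)$. Two light edges never share an endpoint.

\medskip\noindent{\bf Heavy edges.}
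All the other edges are called \emph{heavy}; a given edge is heavy with probability $1-p$. Let $(\sigma_b)$ be independent weights of law $F$, independent of everything above. For a heavy edge we set $\tau_b=\sigma_b$ if $\sigma_b>a$. Otherwise we draw $\tau_b$ independently from $F$ conditioned on $(a,\infty)$.

\begin{prop}[Properties of the weights]\label{weights}
The field $\tau$ is admissible and satisfies points (a) and (b) of Theorem \ref{main}. Moreover, for all nodes $v,v'$,
\begin{equation}\label{exact}
T(z_v,z_{v'})=W\,d_G(v,v').
\end{equation}
\end{prop}

\begin{proof}
Summing over the three classes, we find that the law of $\tau_b$ is
$$\nu_b+(F_a-\nu_b)+(F-F_a)=F.$$
If $\tau_b\ne\sigma_b$, then $b$ is not heavy or $\sigma_b\le a$. This has probability at most $2p\le\delta$.

The field is obtained from the weighted graph $\Phi G$ by finitely many local rules, so it is finitely dependent by Lemma \ref{local}. The law of $\Phi G$ is invariant under the translations of $\Z^d$, and under all the symmetries of $\Z^d$ when $A=\mathrm{Id}$. The same is then true of the weighted network, of the deterministic parameters $\nu_b$ and $q_b$, and hence of $\tau$.

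Let $\gamma$ be a self-avoiding path between two sites of $\N$. Consider a maximal subpath of $\gamma$ which uses no edge of $\N$. It has $n\ge1$ edges, and it joins two sites $z,z'$ of $\N$. Its first edge touches $\N$, so it is heavy, and no two consecutive edges are light. At least $n/2$ of its edges are therefore heavy. By \eqref{fast}, its weight is at least
$$\frac{an}2\ge\frac a2\,|z-z'|_1\ge d_\N(z,z').$$
Each such subpath can thus be replaced by a path of $\N$ without increasing the weight of $\gamma$. Hence $T=d_\N$ on the sites of $\N$. By point (i) of Proposition \ref{embed}, $\N$ is a subdivision of $G$ in which the arc $e$ has weight $Ww_e$. This gives \eqref{exact}.
\end{proof}

\begin{rem}
If the marginal law is not prescribed, one may give the weight $a$ to every edge outside $\N$. The identity \eqref{exact} still holds, and the weights are then bounded away from $0$ and $\infty$.
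\end{rem}

\section{Convergence result for the passage times}\label{s:conv}

The parameters $a$, $W$ and $N$ are now fixed, and the constants may depend on them and on $F$. We set $\mu=W\mu_0/N$, so that $W\mu_0|\Phi^{-1}x|=\mu\|x\|$.

There is a deterministic $L$ such that $|z_v-x|_\infty\le L$ whenever $x\in\Z^d$ and $|v-\Phi^{-1}x|\le4$. Let $\xi_x$ be the sum of the weights of the edges of the box $x+[-L,L]^d$. The variables $\xi_x$ are identically distributed, and they have the same finite moments as $F$. We apply \eqref{exact} to two nodes which realize $D(\Phi^{-1}x,\Phi^{-1}y)$. The triangle inequality gives
\begin{equation}\label{compare}
\big|T(x,y)-W\,D(\Phi^{-1}x,\Phi^{-1}y)\big|\le\xi_x+\xi_y\qquad\text{for all }x,y\in\Z^d .
\end{equation}
By Theorem \ref{hom}, a union bound and the Borel--Cantelli lemma, almost surely, for all large $n$,
\begin{equation}\label{box}
\max_{x,y\in[-n,n]^d\cap\Z^d}\big|W\,D(\Phi^{-1}x,\Phi^{-1}y)-\mu\|x-y\|\big|\le C\sqrt{n\log n}.
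\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By {\bf (H3)}, for every $\varepsilon>0$,
$$\sum_{x\ne0}\P(\xi_x>\varepsilon|x|)\le C\varepsilon^{-d}\,\E\xi_0^d<\infty .$$
Hence $\xi_x=o(|x|)$ almost surely. Combining this with \eqref{compare} and \eqref{box}, we get $T(0,x)=\mu\|x\|+o(|x|)$ almost surely. The other assertions are contained in Proposition \ref{weights}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{error}]
Point (i) follows from \eqref{compare}, Theorem \ref{hom} and the bound $\E\xi_0^2<\infty$.

If $\|x\|=\|y\|$, the variables $WD(0,\Phi^{-1}x)$ and $WD(0,\Phi^{-1}y)$ have the same law. By \eqref{compare}, they are within $2(\E\xi_0^d)^{1/d}$ in $L^d$ of $T(0,x)$ and $T(0,y)$ respectively. This proves (ii).

Assume that $F$ has a finite moment of order $2d$. Then $\sum_x\P(\xi_x>\sqrt{|x|})<\infty$, so the maximum of $\xi_x$ over $[-n,n]^d$ is almost surely at most $C\sqrt n$ for large $n$. The first part of (iii) now follows from \eqref{compare} and \eqref{box}.

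For the second part we use the curvature of the shape, as in \cite{New}. Let $z$ be a site of an optimal path from $0$ to $x$, with $|x|$ large. Since $T(0,z)\le T(0,x)$, Theorem \ref{main} gives $|z|\le C|x|$. We insert the first part of (iii) in the identity $T(0,z)+T(z,x)=T(0,x)$ and obtain
$$\|z\|+\|x-z\|\le\|x\|+C\sqrt{|x|\log|x|}.$$
Thus $A^{-1}z$ lies in a solid ellipsoid of revolution with foci $0$ and $A^{-1}x$, whose minor semi-axis is at most $C|x|^{3/4}(\log|x|)^{1/4}$. Every point of such an ellipsoid is at distance at most the minor semi-axis from the segment joining the foci. This completes the proof.
\end{proof}

\end{document}
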